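\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\bs}{\mathbf s}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\eps}{\epsilon}
\newcommand{\mech}[1]{\begin{center}\fbox{\parbox{0.9\textwidth}{#1}}\end{center}}

\title{Near-Optimal Revenue in Interdependent Value Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chawla, Fu and Karlin gave an $18$-approximation to the optimal ex post
revenue in matroid environments with interdependent values, assuming single
crossing and a concavity-type condition. We improve the factor to $4$. We then
remove both conditions and the matroid assumption. With $N$ agents and $N$
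signals each, a $(1+\eps)$-approximation is possible in every downward-closed
environment using quasi-polynomially many queries to the prior. This cost is
unavoidable: if either condition is dropped, every constant approximation
needs $N^{\Omega(\log N/\log\log N)}$ queries, even for a single item. For a
single item we match this bound up to $\log\log N$ factors in the exponent.
\end{abstract}

\section{Introduction}

Myerson's theory of optimal auctions \cite{M81} applies to buyers who know
their own values and whose values are independent. Neither is true of firms
bidding for a resource that each has surveyed only in part. Their findings are
correlated, and each firm would revise its estimate on seeing the findings of
the others. Milgrom and Weber \cite{MW82} model such \emph{interdependent
settings} as follows.
\begin{itemize}
\item Agent $i$ privately observes a \emph{signal} $s_i$. The profile
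$\bs=(s_1,\dots,s_n)$ comes from a joint distribution, the \emph{prior}.
\item Her value for being served is a publicly known function $v_i(\bs)$ of
the whole profile.
\end{itemize}
The benchmark for revenue is the best auction that is ex post incentive
compatible and ex post individually rational \cite{RT13}. We call such
auctions \emph{truthful}.

With $k$ signals per agent, an optimal truthful auction can be found by a
linear program that reads all $k^n$ probabilities of the prior \cite{DFK11}.
The question is how much revenue can be had while reading far less. Chawla, Fu
and Karlin \cite{CFK14} showed that one conditional distribution per agent
suffices for a constant fraction, whatever the prior. Their auction is an
$18$-approximation for matroids and a $4.5$-approximation for a single item.
It requires the value functions to satisfy single crossing and a
concavity-type condition, (A.2) and (A.3) below. They asked whether the optimal
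revenue can be approximated without single crossing, and beyond matroids.

\begin{center}\parbox{0.92\textwidth}{We improve both constants, show that
nearly optimal revenue is attainable with none of these assumptions, and prove
that dropping either condition on the values raises the cost from polynomial
to quasi-polynomial.}\end{center}

We measure cost in \emph{queries}. After receiving the reports, the auction may
ask for the probability of any signal profile. Throughout, $N=\max\{n,k\}$. The
auction of \cite{CFK14} makes at most $nk$ queries.

\subsection{Matroid Settings}

Our first auctions use the prior just as that of \cite{CFK14} does, to set one
conditional reserve price per agent.

\begin{theorem}\label{thm:simple}
Under a matroid constraint and for every prior, the auctions of
Section~\ref{sec:matroid} are truthful, make at most $nk$ queries, and
approximate the optimal revenue within a factor of
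\begin{itemize}
\item[(a)] $4$, if the values satisfy (A.2) and (A.3);
\item[(b)] $6$, or $5$ for a single item, if the values are submodular over
signals, with no single-crossing assumption.
\end{itemize}
\end{theorem}

Part (b) covers all additively separable values. The new step is to choose the
tentative winners by the value that each agent derives from her own signal
alone. An agent outside this set cannot change it except by entering it. This
lets us select a second set from the remaining agents monotonically, with no
random admission. As in the definition of \cite{CFK14}, incentive compatibility
refers to expected utility over the auction's coins. Their auction is also
truthful for each outcome of its coins; Remark~\ref{rem:universal} obtains that
stronger property with factor $7$.

\subsection{General Interdependent Settings}

The next result assumes only that values increase with signals.

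\begin{theorem}\label{thm:scheme}
For every downward-closed environment, all value functions and every
$\eps\in(0,1)$, there is a truthful auction that is a $(1+\eps)$-approximation
for every prior and makes $N^{O(\eps^{-2}\log^2N)}$ queries. For a single item
and fixed $\eps$, $N^{O(\log N\log\log N)}$ queries suffice.
\end{theorem}

One would like polynomially many queries, at least for a constant factor. This
is impossible, even if one of the two conditions is kept.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all large $N$ and
all $1\le\alpha\le N^c$. There is a single-item setting with at most $N$
agents, at most $N$ signals each, and values satisfying (A.2), in which every
truthful auction that is an $\alpha$-approximation for every prior makes at
least
\[
N^{\,c\log N/\log(\alpha\log N)}
\]
queries. The same holds with (A.3) in place of (A.2).
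\end{theorem}

For a single item, the query complexity of any constant factor $\alpha>1$ is
therefore $N^{(\log N)^{1\pm o(1)}}$. We also determine what polynomially many
queries achieve in general. The factor $N^\delta$ is attainable for every fixed
$\delta>0$ (Theorem~\ref{thm:rounds}), and $N^{o(1)}$ is not.

\subsection{Other Related Work}

\paragraph{Interdependent values.}
We know of no earlier improvement of the constants in \cite{CFK14}. Eden et
al.\ \cite{EFFG18} reduce revenue to welfare for a single item, obtaining an
$O(c^2)$-approximation for concave $c$-single-crossing values. Eden et al.\
\cite{EFFGK19} introduce submodularity over signals and give a
$4$-approximation to welfare. Through that reduction they also obtain a
constant factor for single-item revenue. Feldman \cite{F26} improves the
single-item welfare factor to $3$. Theorem~\ref{thm:simple}(b) uses these two
welfare mechanisms. Loiseau, Mauras and Xu \cite{LMX26} prove query lower
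bounds for a different task, attaining a prescribed worst-case welfare ratio
given an oracle for the values.

\paragraph{Correlated private values.}
Ronen's lookahead auction \cite{R01} is a $2$-approximation for a single item.
Its extensions reach $1+1/\mathrm e+\eps$ with polynomially many queries
\cite{DFK11,CHLW11}, and that family can do no better \cite{DU18}. To our
knowledge, Theorem~\ref{thm:scheme} is new for private values as well. The view
of an auction as a packing of rays appears in \cite{PP11}.

\paragraph{Local algorithms.}
Explicit packing programs can be solved approximately in polylogarithmically
many distributed rounds \cite{KMW06,AK08}, and rounds can be simulated by
queries \cite{PR07}. Theorem~\ref{thm:scheme} follows this plan, using an
alternating minimization in the style of \cite{B72} that accepts arbitrary
downward-closed constraints. The single-item refinement combines updates like
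those of \cite{AK08} with recursive sampling in the spirit of \cite{KMNT20}.
Hiding the useful edges of a matching behind a hierarchy of levels is an idea
of \cite{BRR23}. Our lower bound needs a different hierarchy, with an unbounded
gap and embedded in a product of signal spaces.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Environments.}
A downward-closed family $\mathcal I\subseteq2^{[n]}$, containing all
singletons, lists the sets of agents that may be served together. Let $P$ be
the convex hull of their indicator vectors. For matroids we use the following
consequence of the bijective exchange theorem \cite{S03}.
\begin{itemize}
\item[(E)] If $W$ is a base and $J$ is an independent set disjoint from $W$,
there is an injection $\sigma:J\to W$ such that $W-\sigma(j)+j$ is a base for
every $j\in J$.
\end{itemize}

\paragraph{Signals and valuations.}
The signals of each agent form an initial segment of $\{0,\dots,k-1\}$, and
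$n,k\ge2$. (Section~\ref{sec:matroid} uses finiteness only to write minima and
maxima in place of infima and suprema.) The prior $f$ is arbitrary. Of the
following three conditions from \cite{CFK14}, only the first is always assumed.
\begin{itemize}
\item[(A.1)] Each $v_i$ is nonnegative, nondecreasing in all signals, and
strictly increasing in $s_i$.
\item[(A.2)] \emph{Single crossing.} If $j\ne i$ and $v_i(\bs)\ge v_j(\bs)$,
then $v_i(t,\bs_{-i})>v_j(t,\bs_{-i})$ for all $t>s_i$.
\item[(A.3)] For $j\ne i$, the gain in $v_i$ from raising $s_j$ is
nonincreasing in $s_i$.
\end{itemize}
Values are \emph{submodular over signals} (SOS) if the gain in each $v_i$ from
raising any one signal is nonincreasing in all the other signals. This implies
(A.3). Put $g_i=v_i(s_i,\mathbf 0_{-i})$ and $b_i=v_i(0,\bs_{-i})$. We use
(A.3) only through the second inequality in
\begin{equation}\label{eq:split}
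\max\{g_i,b_i\}\le v_i(\bs)\le g_i+b_i ,
\end{equation}
which follows from $v_i(\bs)-g_i\le b_i-v_i(\mathbf 0)$. We write $v(A)$,
$g(A)$ and $b(A)$ for sums over a set $A$ of agents.

\paragraph{Auctions and incentive compatibility.}
An auction has allocation probabilities $x(\bs)\in P$ and expected payments
$p(\bs)$. It is \emph{truthful} if for all $i$, $\bs$ and $t$,
\[
v_i(\bs)x_i(\bs)-p_i(\bs)\ \ge\
\max\{0,\ v_i(\bs)x_i(t,\bs_{-i})-p_i(t,\bs_{-i})\}.
\]
Let $\OPT$ be the largest expected revenue of a truthful auction. A
\emph{$Q$-query auction} is a randomized algorithm that knows $\mathcal I$ and
the value functions, receives the reports, evaluates $f$ at no more than $Q$
adaptively chosen profiles, and outputs winners and payments. It must be
truthful for every $f$.

\paragraph{Rays.}
The \emph{ray} $e=(i,t,\bs_{-i})$ of agent $i$ is the set of profiles
$(t',\bs_{-i})$ with $t'\ge t$. Its \emph{price} is $c_e=v_i(t,\bs_{-i})$, and
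its \emph{revenue} is $w_e=c_e\sum_{\bs\in e}f(\bs)$. For nonnegative weights
$z$ on the rays, put
\begin{equation}\label{eq:rays}
x_i(\bs)=\sum_ez_e,\qquad p_i(\bs)=\sum_ez_ec_e,
\end{equation}
where both sums run over the rays of $i$ that contain $\bs$. Call $z$
\emph{feasible} if $x(\bs)\in P$ for all $\bs$. The following is the standard
characterization \cite{RT13}.

\begin{lemma}\label{lem:rays}
Every feasible $z$ defines a truthful auction with revenue $w\cdot z$. Every
truthful auction has the allocation of some feasible $z$, and payments at most
those in \eqref{eq:rays}.
\end{lemma}
\begin{proof}
Each ray is a posted price, and utilities are linear in $z$. Conversely, fix
$i$ and $\bs_{-i}$. Adding the incentive constraints between $t-1$ and $t$
shows that $x_i(t)\ge x_i(t-1)$. Let $z$ consist of $x_i(0)$ and these
increments. Truthfulness gives $p_i(0)\le v_i(0)x_i(0)$ and
$p_i(t)-p_i(t-1)\le v_i(t)(x_i(t)-x_i(t-1))$.
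\end{proof}

If agent $i$ is charged $p_i/x_i\le v_i$ when served and nothing otherwise,
then individual rationality holds for every outcome of the coins.

\section{Matroid settings}\label{sec:matroid}

Let $W$ be the greedy base for the weights $g_i$. Let $J$ be the greedy
independent subset of $[n]\setminus W$ for the weights $v_i(\bs)$. Ties are
broken by index.

Fix $\bs_{-i}$ and increase $s_i$. Among the weights defining $W$, only $g_i$
changes. Hence $i\in W$ exactly when $s_i$ reaches a threshold $\tau_i$,
possibly infinite, and \emph{$W$ is constant on each side of $\tau_i$}. Below
$\tau_i$ it is the greedy base with $i$ deleted. From $\tau_i$ on it consists
of $i$ and the greedy base with $i$ contracted. For $i\in W$ put
$\theta_i=v_i(\tau_i,\bs_{-i})$.

The \emph{lookahead auction on $W$} chooses, for each $i\in W$, a signal
$t\ge\tau_i$ that maximizes $v_i(t,\bs_{-i})\Pr[s_i\ge t\mid\bs_{-i}]$. It
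serves $i$ at price $v_i(t,\bs_{-i})$ if $s_i\ge t$. This auction is truthful.
Denote its revenue by $\LA$. Since $t=\tau_i$ is allowed,
$\LA\ge\E[\sum_{i\in W}\theta_i]$. The next bound adapts the arguments of
\cite{R01,CFK14} to this choice of $W$.

\begin{lemma}\label{lem:opt}
Under (A.3), $\OPT\le\LA+\E[v(J)]\le2\LA+\E[b(J)]$.
\end{lemma}
\begin{proof}
By individual rationality, the agents outside $W$ pay at most $v(J)$ in total.
For the agents in $W$, fix $i$ and $\bs_{-i}$ and apply Lemma~\ref{lem:rays}.
On the event $i\in W$, the ray starting at $t$ collects no more than the ray
starting at $\max\{t,\tau_i\}$, which the lookahead auction could have chosen.
The weights of these rays sum to at most $1$. This proves the first
inequality.

For the second, take $\sigma$ from (E). Let $j\in J$ and $i=\sigma(j)$. The
base $W$ still has maximum $g$-weight at $(\tau_i,\bs_{-i})$, and $W-i+j$ is a
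base. Therefore $g_j\le v_i(\tau_i,\mathbf 0_{-i})\le\theta_i$. Summing gives
$\E[g(J)]\le\LA$, and \eqref{eq:split} completes the proof.
\end{proof}

It remains to collect $b(J)$.

\subsection{Single-crossing values}

\mech{\begin{enumerate}
\item Collect the signals and compute $W$ and $J$.
\item With probability $1/2$, run the lookahead auction on $W$.
\item Otherwise, serve either $W$ or $J$, chosen by a fair coin. Charge each
served agent her value at the smallest signal that keeps her in $W\cup J$.
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{thm:simple}(a)]
We first show that an agent $i\in W\cup J$ stays in $W\cup J$ as her signal
rises. This is clear once she is in $W$. Until then $W$ does not change, and
$i\in J$ exactly when she is not spanned by the agents outside $W$ who precede
her in the order of values. By (A.2), that set of agents can only shrink.

Step 3 therefore puts weight $1/2$ on at most one ray for each $i$ and
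$\bs_{-i}$, so it is truthful. Every price it charges agent $i$ is at least
$b_i$. The total revenue is at least $\frac12\LA+\frac14\E[b(J)]$, which is at
least $\OPT/4$ by Lemma~\ref{lem:opt}.
\end{proof}

\begin{remark}\label{rem:universal}
The following variant is truthful for each outcome of its coins. In step 3,
admit each agent to a set $Z$ independently with probability $1/2$, as in
\cite{CFK14}. Serve $X=W\cap Z$, together with the set $J'\subseteq Z\setminus
W$ that extends $X$ greedily by value, at threshold prices. For fixed $Z$ this
is monotone by the argument above.

Applying (E) with $X$ contracted gives $g(J')\le\sum_{i\in W\setminus
X}\theta_i$, so $\E[g(J')]\le\LA/2$. By the multiple exchange theorem
\cite{G73}, $J$ splits into $J_1$ and $J_2$ with $X\cup J_1$ and $(W\setminus
X)\cup J_2$ both independent. The sets $X$ and $W\setminus X$ have the same
distribution. So the best subset of $J$ that can be added to $X$ has expected
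value at least $v(J)/2$, and each of its members is in $Z$ with probability
$1/2$. Thus $\E[v(J')]\ge\E[v(J)]/4$, and $\OPT\le3\LA+4\E[b(J')]$. Running
steps 2 and 3 with probabilities $3/7$ and $4/7$ gives a $7$-approximation.
\end{remark}

\subsection{Submodular values}

\begin{proof}[Proof of Theorem~\ref{thm:simple}(b)]
Suppose a monotone allocation rule serves a set of expected $b$-weight at least
$b(J)/\beta$ at every profile. With the payments \eqref{eq:rays} it earns at
least $\E[b(J)]/\beta$. Run it with probability $\beta/(\beta+2)$, and
otherwise run the lookahead auction on $W$. By Lemma~\ref{lem:opt}, this is a
$(\beta+2)$-approximation.

The sampling rule of \cite{EFFGK19} has $\beta=4$. Choose $A\subseteq[n]$
uniformly, and serve a maximum-weight independent subset of $[n]\setminus A$
for the weights $v_j(\bs_A,\mathbf 0_{-A})\le b_j$. No agent's signal affects
her own allocation. Given $j\notin A$, the sets $A$ and $[n]\setminus(A+j)$
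have the same distribution, and by SOS the two weights they give to $j$ sum to
at least $b_j$. Hence $J\setminus A$ has expected weight at least $b(J)/4$.

For a single item and nondecreasing SOS values on finite signal spaces, Feldman
\cite[Theorem 3.1]{F26} gives a lottery over monotone rules that obtains a
third of the optimal welfare at every profile. The functions $b_j$ are
nondecreasing and SOS, so her rule gives $\beta=3$.
\end{proof}

\section{General interdependent values}\label{sec:general}

We now assume only (A.1) and downward closure. By Lemma~\ref{lem:rays}, we must
maximize $w\cdot z$ over feasible $z$. This program has exponential size, but
at a reported profile the auction needs only the weights of the rays through
that profile.

Discard the rays with $w_e=0$. For a profile $u$, let $P_u$ be the set of
nonnegative vectors $(a_e)_{e\ni u}$ whose totals, agent by agent, form a
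vector in $P$. This set is compact, convex and downward closed. A vector $z$ is
feasible exactly when its restriction to the rays through $u$ lies in $P_u$ for
every $u$. Each ray contains at most $k$ profiles, and each profile lies on at
most $nk$ rays.

In the following process, each profile divides its capacity among its rays, and
each ray takes a smoothed minimum of its shares. The parameters $q,T\ge1$ are
integers.

\mech{\begin{enumerate}
\item Start with the shares $a^0_{e,u}=1/(nk)$ for all $u\in e$.
\item For $t=1,2,\dots$, define for every ray $e$ and every profile $u$
\[
z^t_e=\Big(\sum_{u\in e}(a^{t-1}_{e,u})^{-q}\Big)^{-1/q},\qquad
(a^t_{e,u})_{e\ni u}=\operatorname*{argmin}_{a\in P_u}\
\sum_{e\ni u}w_e(z^t_e)^{q+1}a_e^{-q}.
\]
\item Run the auction \eqref{eq:rays} for $z=\frac1T\sum_{t=1}^Tz^t$, computing
only the quantities on which the outcome at the reported profile depends.
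\end{enumerate}}

The initial shares lie in $P_u$ because all singletons are feasible. The
objective in step 2 is strictly convex and tends to infinity as any coordinate
tends to zero. Its minimizer is therefore unique and positive.

\begin{theorem}\label{thm:rounds}
This auction is truthful, makes $(nk)^{O(T)}$ queries, and approximates $\OPT$
within the factor $k^{1/q}(nk^2)^{(q+1)/T}$.
\end{theorem}

Taking $q=\Theta(\eps^{-1}\log N)$ and $T=\Theta(\eps^{-2}\log^2N)$ proves the
first part of Theorem~\ref{thm:scheme}. The second part is proved in
Appendix~\ref{app}. Taking $q=\lceil2/\delta\rceil$ and
$T=\lceil6(q+1)/\delta\rceil$ gives the factor $N^\delta$ with polynomially
many queries.

\begin{proof}
Since $z^t_e\le a^{t-1}_{e,u}$ for all $u\in e$, every $z^t$ is feasible. So is
their average, which does not depend on the reports. Hence the auction is
truthful. Each $w_e$ takes at most $k$ queries, and $z^t_e$ is determined by
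$w$ and $z^{t-1}$ on at most $nk^2$ rays. This gives the query bound.

Let $z^*$ be optimal. The first-order condition at $u$, tested against the
restriction of $z^*$, reads
\[
\sum_{e\ni u}w_ez^*_e(z^t_e)^{q+1}(a^t_{e,u})^{-q-1}
\ \le\ \sum_{e\ni u}w_e(z^t_e)^{q+1}(a^t_{e,u})^{-q}.
\]
By minimality, the right side does not decrease when $a^t$ is replaced by
$a^{t-1}$. After this replacement its sum over all $u$ is exactly $w\cdot z^t$.
On the left, the power mean inequality gives
$\sum_{u\in e}(a^t_{e,u})^{-q-1}\ge k^{-1/q}(z^{t+1}_e)^{-q-1}$. Therefore
\[
w\cdot z^t\ \ge\ k^{-1/q}\sum_ew_ez^*_e\,(z^t_e/z^{t+1}_e)^{q+1}.
\]
Average over $t$ and apply the AM--GM inequality to each ray. The ratios
telescope, so
\[
w\cdot z\ \ge\ k^{-1/q}\sum_ew_ez^*_e\,(z^1_e/z^{T+1}_e)^{(q+1)/T}.
\]
Finally, $z^1_e\ge1/(nk^2)$ and $z^{T+1}_e\le1$.
\end{proof}

The theorem counts queries. The remaining work is one convex program over $P_u$
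for each visited profile and round, and the sampling of a feasible set with the
final marginals. For a single item the program has a closed form: $a^t_{e,u}$
is proportional to $w_e^{1/(q+1)}z^t_e$.

\section{A lower bound}\label{sec:lower}

We derive Theorem~\ref{thm:lower} from a statement about packing lines in a
grid. Fix integers $d\ge2$ and $\gamma\ge3$, and put
\[
L=\gamma^{d+2},\qquad m=L^8,\qquad K=dm\le L^9,\qquad n=L^{26},\qquad
M=K^{n-1}.
\]
A \emph{point} is an element of $[K]^n$. A \emph{line in direction $i$}
consists of the $K$ points with given coordinates outside $i$. A
\emph{fractional matching} gives the lines nonnegative weights that sum to at
most $1$ at every point.

\begin{lemma}\label{lem:packing}
There are a set $H$ of at most $3L^2M$ lines and a random subset of $H$, whose
members we call \emph{active}, with the following properties.
\begin{itemize}
\item[(a)] The largest fractional matching on the active lines has expected
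weight at least $M/36$.
\item[(b)] For each $\ell\in H$, let $z_\ell$ be the acceptance probability of
a randomized algorithm that tests at most $L^{4d}$ lines for activity. If $z$
is a fractional matching for every active set, then
$\E[\sum_{\ell\text{ active}}z_\ell]\le(2d+1)M/\gamma$.
\end{itemize}
\end{lemma}

We prove the theorem first and then construct the lines.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $R=L^{29}$. There are agents $0,1,\dots,n$. Agent $0$ has a signal
$s_0=r_0\in\{0,\dots,R\}$. The signal of agent $j\ge1$ is either $0$, in which
case we put $r_j=0$, or a pair $(r_j,u_j)\in[R]\times[K]$. We number the pairs
$1,\dots,RK$ lexicographically. Let $V(\bs)=2^{r_0+\dots+r_n}$ if $s_0\ne0$,
and $V(\bs)=0$ otherwise. For a small $\xi>0$, use either
\[
v_j(\bs)=V(\bs)+\xi s_j\quad\text{for all }j,\qquad\text{or}\qquad
v_j(\bs)=V(0,\bs_{-j})+\xi s_j\quad\text{for all }j.
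\]
Both choices satisfy (A.1). The first satisfies (A.2) and the second (A.3). The
rest of the proof applies to both.

An active set determines a prior as follows. Choose $\ell\in H$ uniformly, and
call the agent $i$ who corresponds to its direction the \emph{owner}. Set
$s_i=0$, and take the other coordinates $u_j$ from $\ell$. Draw the $n$
exponents $r_j$, $j\ne i$, independently from $[R]$ with probabilities
$2^{-r}/Z$, where $Z=\sum_{r=1}^R2^{-r}$. Finally, reset $s_0$ to $0$ if $\ell$
is inactive. A query to this prior can be answered with one activity test.

We measure revenue in units of $(R/Z)^n/|H|$, the contribution of one active
line to $\E[V]$. The terms $\xi s_j$ add at most $M/\gamma$ units to any
revenue if $\xi$ is small enough, and we omit them until the end.

Call $\bs$ a \emph{source} of $\ell$ if $s_i=0$, all other signals are nonzero,
and their coordinates $u_j$ agree with $\ell$. At a source the owner's value is
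$V$. Given a fractional matching on the active lines, put the weight of $\ell$
on the owner's ray from every source of $\ell$. This is feasible: distinct rays
of this kind meet only at profiles with no zero signal, and there they come
from distinct lines through one point. So Lemma~\ref{lem:packing}(a) gives
$\E[\OPT]\ge M/36$.

Now consider a truthful auction with at most $L^{4d}$ queries. Let $z_\ell$ be
the probability that it serves the owner at a uniformly random source of
$\ell$. For a point $u$, consider the profile with coordinates $u$ and uniform
exponents in $[R]$. By monotonicity, the owner of each $\ell\ni u$ is served
there with probability at least $z_\ell$. Hence $z$ is a fractional matching.
All sources of an active line contribute equally to $\E[V]$, so by individual
rationality the owners pay at most $\sum_{\ell\text{ active}}z_\ell$. By
Lemma~\ref{lem:packing}(b), this is at most $(2d+1)M/\gamma$ in expectation.

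Next fix an agent $j$ and signals $\bs_{-j}$ for which $j$ is not the owner;
the signals $\bs_{-j}$ determine whether she is. Unless $V$ is conditionally
zero, $V=2^{r_j}V'$ for a constant $V'$, and $r_j$ has its original
distribution. A ray starting at exponent $r$ has price at most $2^rV'$ and
conditional probability at most $2^{1-r}/Z$. So $j$ pays at most
$2V'/Z=\frac2R\E[V\mid\bs_{-j}]$. In total the non-owners pay at most
$2n|H|/R\le6M/L\le M/\gamma$.

The expected revenue is thus at most $(2d+3)M/\gamma$. For
$\gamma=\lceil200\alpha d\rceil$ this is less than $M/(36\alpha)$, so the
auction fails to be an $\alpha$-approximation for some prior. The numbers of
agents and signals are at most $L^{39}$. Take the largest $d$ with
$L^{39}\le N$. For small $c$ and large $N$ we have $d\ge2$ and
$d=\Omega(\log N/\log(\alpha\log N))$. Increasing $d$ by one at most squares
$L$, so $L\ge N^{1/78}$ and $L^{4d}\ge N^{d/20}$.
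\end{proof}

One activity test also produces a sample from the prior. The bound therefore
holds even for auctions that may draw samples as well as make queries.

\subsection{The hard instance}

A \emph{cycle of length $h$} is a cyclic sequence of $h$ distinct points in
which consecutive points are joined by $h$ distinct lines.

\begin{lemma}\label{lem:girth}
There is a set $H$ of at least $L^2M/2$ lines with at most $3L^2$ lines through
each point and no cycle of length at most $2d+2$.
\end{lemma}

Fix such an $H$; from now on all lines belong to $H$. The degree bound gives
$|H|\le3L^2M$. Give the point $u$ the \emph{color} $c\in[d]$ with
$c\equiv\sum_iu_i\pmod d$. Every line has $m$ points of each color.

Put $\pi=1/(\gamma+1)$ and define $\rho$ by $(1-\rho)^m=1-\pi$. Then
$\pi\le m\rho\le1/\gamma$. \emph{Mark} each point independently with
probability $\rho$. For a given line, let $B_c$ indicate that it contains a
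marked point of color $c$, and let $B_{d+1}$ be the constant $\pi$. These
variables are independent and have mean $\pi$. Given the marks, make each line
active independently with probability
\[
A=\frac1L+\sum_{c=1}^d\gamma^{-c}B_c(1-B_{c+1})\ \in\
\Big[\frac1L,\,1-\frac1L\Big].
\]

Marked points are rare, so a large matching must mostly use lines without
marks. But marks of high color are hard to detect. Marking a point $u$ of color
$c\ge2$ changes $A$, for a line through $u$, by
\begin{equation}\label{eq:balance}
D=\gamma^{-c}(1-B'_c)(1-B_{c+1}-\gamma B_{c-1}),
\end{equation}
where $B'_c$ indicates another marked point of color $c$ on the line. Since
$1-\pi=\gamma\pi$, we have $\E[D]=0$. Moreover, $D$ depends only on marks of
colors at least $c-1$.

To state the consequence, let $u\in\ell$. The lines through $u$ other than
$\ell$ have \emph{depth} $1$, and so do their other points. The further lines
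through points of depth $h$, and the other points of those lines, have depth
$h+1$. For $h\le d$, let $T_h(u,\ell)$ be the set of lines of depth
$1,\dots,h$, and let $U_h(u,\ell)$ be the set of points of depth
$1,\dots,h-1$. Because $H$ has no short cycles, $\ell$ and the sets
$T_d(u,\ell)$ for $u\in\ell$ form a tree. In particular, these sets are
disjoint.

\begin{lemma}\label{lem:hide}
Let $u\in\ell$ have color at least $h\ge1$. Fix arbitrarily the marks outside
$U_h(u,\ell)\cup\{u\}$ and the activity of the lines outside $T_h(u,\ell)$.
Draw the marks in $U_h(u,\ell)$ and the activity in $T_h(u,\ell)$ as above,
writing $\E_1$ if $u$ is marked and $\E_0$ if it is not. If an algorithm
outputs $\Phi\in[0,1]$ and tests $Y$ lines of $T_h(u,\ell)$, then
\[
|\E_1\Phi-\E_0\Phi|\le\delta_h\E_0Y,\qquad\text{where }\delta_h=L^{-4(h-1)}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
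(a) Since $A\ge1/L$, we can couple the active set to contain a set $F$ that
includes each line independently with probability $1/L$. At any point of a line
in $F$, the expected number of other lines of $F$ is at most $3L$. By the
Chernoff bound, with probability at least $1-K\exp(-3L)\ge1/2$ every point of
this line lies on at most $9L$ lines of $F$. Give all such lines weight
$1/(9L)$. The expected total is at least $|H|/(18L^2)\ge M/36$.

(b) The lines that contain a mark have total weight at most the number of
marks, whose mean is $\rho K^n\le dM/\gamma$. It remains to treat the others.

Fix $\ell$. Let $C$ be the event that $\ell$ is active and has no mark. For
$u\in\ell$ of color $d$, let $C_u$ be the event that $\ell$ is active and $u$
is its only mark. Apply Lemma~\ref{lem:hide} with $h=d$, conditioning on
everything it fixes, and average over the $m$ choices of $u$. The sets
$T_d(u,\ell)$ are disjoint, so
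\[
\E[z_\ell\mid C]\ \le\ \frac1m\sum_u\E[z_\ell\mid C_u]+\frac{\delta_dL^{4d}}m
\ =\ \frac1m\sum_u\E[z_\ell\mid C_u]+L^{-4}.
\]
Since $\pi(1-\pi)\ge\gamma^{-2}$ for $\gamma\ge3$, we also have
\[
m\Pr[C_u]\ \ge\ m\rho(1-\rho)^K\gamma^{-d}(1-\pi)\ \ge\ (1-\rho)^K/L\ =\ \Pr[C].
\]
Hence $\E[z_\ell\mathbf 1_C]\le\E[z_\ell\mathbf 1_{\ell\text{ has a
mark}}]+L^{-5}$. Summing over $\ell$, the active lines without marks have
expected weight at most $dM/\gamma+3M/L^3\le(d+1)M/\gamma$.
\end{proof}

\subsection{Proofs of the remaining lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:girth}]
Select each of the $nM$ lines of the grid independently with probability
$L^2/n$. Then delete every selected line that lies on a selected cycle of
length at most $2d+2$, or that has a point on more than $3L^2$ selected lines.
Condition on a given line being selected. The second event has probability at
most $K\exp(-L^2)$.

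A cycle uses each of its directions at least twice. So at most
$h^hn^{h/2-1}K^h$ cycles of length $h$ contain the given line. The expected
number of these that are selected is at most
\[
(hK)^hn^{h/2-1}(L^2/n)^{h-1}\le(hKL^2/\sqrt n)^h\le L^{-h},
\]
using $h\le2d+2\le L$. A selected line therefore survives with probability at
least $1/2$, and some outcome retains at least $L^2M/2$ lines.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
We use induction on $h$. For $h=1$, the two experiments agree until a line of
$T_1(u,\ell)$ is tested, so the difference is at most $\Pr_0[Y\ge1]\le\E_0Y$.

Let $h\ge2$, let $c\ge h$ be the color of $u$, and let $\ell_1,\dots,\ell_r$ be
the lines of depth $1$, where $r\le3L^2$. Write $\E^j$ for the experiment in
which $u$ counts as marked for $\ell_1,\dots,\ell_j$ and as unmarked for the
rest. Thus $\E^0=\E_0$ and $\E^r=\E_1$. We claim that for every algorithm
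\begin{equation}\label{eq:step}
|\E^j\Phi-\E^{j-1}\Phi|\le\lambda\E^{j-1}Y,\qquad
\text{where }\lambda=2\rho L\delta_{h-1}.
\end{equation}

Let $\omega$ denote the marks on $\ell_j-u$, and let $o\in\{0,1\}$ denote the
activity of $\ell_j$. Conditioned on $(\omega,o)$, the two experiments
coincide. Put $\psi_o(\omega)=\E[\Phi\mid\omega,o]$. With $D$ as in
\eqref{eq:balance},
\[
\E^j\Phi-\E^{j-1}\Phi=\E_\omega\big[D(\omega)(\psi_1(\omega)-\psi_0(\omega))\big].
\]
Obtain $\omega'$ from $\omega$ by redrawing all marks of colors at least $c-1$.
Then $D(\omega)$ is independent of $\omega'$, has mean zero, and satisfies
$|D|\le1$. Hence
$|\E_\omega[D\psi_o]|\le\E|\psi_o(\omega)-\psi_o(\omega')|$.

Redraw these marks one at a time. Every intermediate vector has the
distribution of $\omega$, and the mark of a point $u'$ changes with probability
$2\rho(1-\rho)$. Once $o$ is fixed, the marks in
$U_{h-1}(u',\ell_j)\cup\{u'\}$ affect only the lines of $T_{h-1}(u',\ell_j)$.
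Since $u'$ has color at least $h-1$, we may condition on everything else and
apply the induction hypothesis. It bounds the effect of the change on $\psi_o$
by $\delta_{h-1}$ times the expected number $Y_{u'}$ of tests in
$T_{h-1}(u',\ell_j)$ when $u'$ is unmarked. The factor $1-\rho$ is the
probability that $u'$ is unmarked, so
\[
|\E_\omega[D\psi_o]|\ \le\ 2\rho\delta_{h-1}\sum_{u'}\E_\omega\E[Y_{u'}\mid\omega,o]
\ \le\ 2\rho\delta_{h-1}\E_\omega\E[Y\mid\omega,o].
\]
Each value of $o$ has probability at least $1/L$ given $\omega$. Therefore
$\sum_o\E_\omega\E[Y\mid\omega,o]\le L\E^{j-1}Y$, which proves
\eqref{eq:step}.

To add up these bounds we must control $\E^jY$. Put $\kappa=3L^2\lambda$. Stop
the algorithm, with output $0$, just before its number of tests in
$T_h(u,\ell)$ would exceed $1/\kappa$. Let $\Phi'$ and $Y'$ be the new output
and count. Applying \eqref{eq:step} to the stopped algorithm with output
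$\kappa Y'\in[0,1]$ gives $\E^jY'\le(1+\frac1{3L^2})\E^{j-1}Y'$. So
$\E^jY'\le3\E_0Y$ for all $j$. Applying \eqref{eq:step} to $\Phi'$ now gives
$|\E_1\Phi'-\E_0\Phi'|\le3\kappa\E_0Y$. Since $\Phi'\le\Phi$, Markov's
inequality yields
\[
\E_0\Phi-\E_1\Phi\ \le\ \E_0\Phi'-\E_1\Phi'+\textstyle\Pr_0[Y>1/\kappa]
\ \le\ 4\kappa\E_0Y.
\]
The same argument applies to $1-\Phi$. Finally,
$4\kappa=24\rho L^3\delta_{h-1}\le8L^{-5}\delta_{h-1}\le\delta_h$.
\end{proof}

\section{Conclusions and discussion}

Single crossing and concavity are not needed for approximating the optimal
revenue with quasi-polynomially many queries. With polynomially many, neither
suffices alone, and together they give the factor $4$. Three questions remain
open.
\begin{itemize}
\item \emph{The best constant.} We do not know whether $4$ is optimal under
(A.2) and (A.3). Our lower bound does not cover settings in which both hold, so
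it does not rule out a $(1+\eps)$-approximation with polynomially many queries
there.
\item \emph{Beyond a single item.} For general downward-closed constraints, the
exponents in Theorems~\ref{thm:scheme} and~\ref{thm:lower} differ by a factor
of about $\log N$.
\item \emph{Stronger oracles.} The lower bound covers probabilities of profiles
and samples. It does not cover an oracle for arbitrary marginals of the prior.
\end{itemize}

\appendix
\section{Fewer Queries for a Single Item}\label{app}

We prove the second part of Theorem~\ref{thm:scheme}. We slow the process down,
so that every sum in it can be estimated from polylogarithmically many terms.
Fix $\eps\le1/10$, and put
\[
q=\lceil\eps^{-1}\ln k\rceil,\qquad\eta=\eps/q,\qquad
T=\lceil6\ln(nk^2)/(\eps^2\eta)\rceil=O(\log^2N).
\]
We obtain revenue $(1-O(\eps))\OPT$ with an absolute implied constant. The
constants in the query bound depend on $\eps$.

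\paragraph{The potential.}
Let $\sigma_e=w_e^{1/(q+1)}$. For nonnegative weights $z$ define
\[
\Lambda_u=\sum_{e\ni u}\sigma_ez_e,\qquad
y_e=\sum_{u\in e}(\Lambda_u/\sigma_e)^q,\qquad
G(z)=w\cdot z-\frac1{q+1}\sum_u\Lambda_u^{q+1}.
\]
The function $G$ is concave, $\partial G/\partial z_e=w_e(1-y_e)$, and
$\sum_u\Lambda_u^{q+1}=\sum_ew_ez_ey_e$.

For positive $z$, put $\tilde z_e=z_ey_e^{-1/q}$. This vector is feasible,
because $\tilde z_e\le\sigma_ez_e/\Lambda_u$ for all $u\in e$. By AM--GM,
$y_e+qy_e^{-1/q}\ge q+1$. Hence $G(z)\le w\cdot\tilde z\le\OPT$.

For feasible $z$, Jensen's inequality gives $\sum_u\Lambda_u^{q+1}\le
k\,w\cdot z$. This has two consequences. The vector $z^\circ=k^{-1/q}z^*$
satisfies $G(z^\circ)\ge k^{-1/q}\frac q{q+1}\OPT\ge(1-3\eps)\OPT$. The
constant vector $z^1_e=1/(nk^2)$ satisfies $G(z^1)\ge0$.

\paragraph{The process.}
In round $t$, each ray obtains an estimate $\hat y^t_e$ of $y_e(z^t)$. If $\hat
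y^t_e\le\exp(-3\eps)$, its weight is \emph{raised} by the factor $\exp(\eta)$,
unless this would take it above $1$. If $\hat y^t_e\ge\exp(3\eps)$, its weight
is \emph{lowered} by the factor $\exp(-\eps\eta)$. Otherwise it is unchanged.
The auction uses $\frac1T\sum_t\tilde z^t$, computed exactly from the vectors
$z^t$. This is feasible whatever the estimates are, and its distribution does
not depend on the reports. So the auction is truthful, and its revenue is at
least the expected average of $G(z^t)$.

Suppose first that every estimate is accurate within a factor $\exp(\eps)$.
Then no raise is blocked, because $z_e^q\le y_e$. Along the segment from $z^t$
to $z^{t+1}$, each $y_e$ changes by a factor of at most $\exp(\eps)$. On this
segment a raised ray has $y_e<1$, and for a lowered ray $y_e-1$ stays above a
third of its initial value. Integrating the gradient, and writing $y_e$ for
$y_e(z^t)$, gives
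\begin{equation}\label{eq:gain}
G(z^{t+1})-G(z^t)\ \ge\ \frac{\eps\eta}6\sum_{e\text{ lowered}}w_ez^t_e(y_e-1).
\end{equation}
By concavity,
\begin{equation}\label{eq:gap}
G(z^\circ)-G(z^t)\ \le\ \sum_ew_ez^\circ_e(1-y_e)+\sum_ew_ez^t_e(y_e-1).
\end{equation}
Weights never exceed $1$, so each ray is raised at most $\eps
T+\ln(nk^2)/\eta\le2\eps T$ times. In all other rounds $1-y_e\le4\eps$. The
first sum in \eqref{eq:gap} therefore averages at most $6\eps\OPT$. In the
second sum, the rays that are not lowered have $y_e\le\exp(4\eps)$, and so
contribute at most $O(\eps)\,w\cdot\tilde z^t\le O(\eps)\OPT$. By
\eqref{eq:gain}, the lowered rays contribute on average at most
$6\OPT/(\eps\eta T)\le\eps\OPT$. Thus the average of $G(z^t)$ is at least
$(1-O(\eps))\OPT$.

Now let each estimate be inaccurate with probability at most $\zeta$. The bound
on the number of raises still holds. Every term belonging to $e$ in
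\eqref{eq:gain}, in the integral behind it, and in \eqref{eq:gap} has absolute
value at most $\Gamma_e=w_e(1+y_e(\mathbf 1))$. Also
$\sum_e\Gamma_e\le2k(nk)^q\sum_ew_e\le2k(nk)^{q+1}\OPT$, since the constant
vector $1/(nk)$ is feasible. Inaccurate estimates therefore lower the expected
average by $O(\zeta\sum_e\Gamma_e/(\eps\eta))$. This is at most $\eps\OPT$ for
some $\zeta$ with $\log(1/\zeta)=O(\log^2N)$.

\paragraph{The estimates.}
Consider positive numbers $a^t_j$ with $a^t_j/a^{t-1}_j\in[1/2,2]$, where all
the $a^1_j$ are known. To sample $j$ with probability proportional to $a^t_j$,
sample it recursively for round $t-1$ and accept it with probability
$a^t_j/(2a^{t-1}_j)\ge1/4$. Make at most $h$ attempts, and return the last one
if all are rejected. The chance that this cutoff matters anywhere in the
recursion is at most $h^T(3/4)^h$.

To estimate $\sum_ja^t_j$, multiply the estimate for round $t-1$ by the average
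of $a^t_j/a^{t-1}_j$ over $h$ fresh samples for round $t-1$. For exact samples
the mean of this average is $\sum_ja^t_j/\sum_ja^{t-1}_j$. By Hoeffding's
inequality, some $h=(\log N)^{O(1)}$ makes all $T$ estimates accurate within a
factor $\exp(\eps/2q)$, except with probability $\zeta/(k+1)$. The numbers
$a^t_j$ may depend on earlier estimates, since every estimate uses its own
coins.

Apply this at each profile $u$ to the numbers $\sigma_ez^t_e$, obtaining
$\hat\Lambda^t_u$. Consecutive estimates differ by a factor of at most
$\exp(\eta)$. So we may apply it again at each ray to the numbers
$(\hat\Lambda^t_u/\sigma_e)^q$. The result $\hat y^t_e$ is accurate within
$\exp(\eps)$, except with probability $\zeta$.

The auction draws the coins of an estimate when it first needs them, and reuses
them afterwards. Each round has five kinds of objects: the weights, two
samplers and two estimates. Each object makes $O(h)$ calls to objects defined
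before it, and those of round $1$ take $N^{O(1)}$ queries. The outcome at the
reported profile depends on $N^{O(1)}$ weights. The total number of queries is
$h^{O(T)}N^{O(1)}=N^{O(\log N\log\log N)}$.\qed

\end{document}
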